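\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\graph}{\mathsf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\overleftarrow{\mathfrak{S}}}
\newcommand{\PS}{\mathbf{S}}
\newcommand{\bPS}{\overleftarrow{\mathbf{S}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\rk}{rk}
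\DeclareMathOperator{\cyc}{cyc}

\title{Universal graph Schubert varieties via Schur complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pawlowski proved that back-stable double Schubert polynomials and back-stable involution Schubert polynomials represent the classes of universal graph Schubert varieties in the ordinary, Lagrangian, and orthogonal Grassmannians. We give one short proof for all three cases. The Schur complement extends to an affine bundle map between Grassmannians, and pulling back along it turns any representative of such a class into an ordinary Schubert polynomial. The argument also gives the torus-equivariant classes. It uses no vexillary permutations, determinants, or Pfaffians.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\CC^n$, and equip $V\oplus V^*$ with the forms $((v,\omega),(v',\omega'))^{\pm}=\omega(v')\pm\omega'(v)$. Replacing a linear map $f:V\to V^*$ by its graph $\graph(f)$ turns each of the following spaces of maps into an affine chart of a Grassmannian:
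\begin{enumerate}[(1)]
\item all maps, in the Grassmannian $\Gr(n,2n)$ of $n$-planes in $V\oplus V^*$;
\item symmetric maps, in the variety $\LG(2n)$ of $n$-planes isotropic for $(-,-)^-$;
\item for $n$ even, skew-symmetric maps, in the component $\OG(2n)$ containing $V$ of the variety of $n$-planes isotropic for $(-,-)^+$.
\end{enumerate}
Let $G_{\Gr}$, $G_{\LG}$, and $G_{\OG}$ be the open sets formed by the graphs of invertible maps.

Write $\Fl(n)$ for the variety of complete flags in $V$, and $M_{[i][j]}$ for the submatrix of $M$ in the first $i$ rows and $j$ columns. We view $w\in S_n$ as the matrix with ones in the positions $(i,w(i))$. Say that $(f,E_\bullet,F_\bullet)$ has \emph{position $w$} if
\[
\rk\bigl(F_j\hookrightarrow V\xrightarrow{f}V^*\twoheadrightarrow E_i^*\bigr)=\rk w_{[i][j]}\qquad\text{for }1\le i,j\le n.
\]
The purpose of this paper is to give a simple proof of the two main theorems of \cite{Paw}. The power series in them, and the way these series represent integral cohomology classes, are recalled in \S\ref{sec:prelim}.

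\begin{thm}[Pawlowski]\label{thm:A}
The orbits of $\mathrm{S}(\GL(n)\times\GL(n))$ on $G_{\Gr}\times\Fl(n)\times\Fl(n)$ are the sets
\[
GX_w=\{(\graph(f),E_\bullet,F_\bullet):(f,E_\bullet,F_\bullet)\text{ has position }w\},\qquad w\in S_n.
\]
The back-stable double Schubert polynomial $\bS_w(x;-y)$ represents the class of the closure of $GX_w$ in $\Gr(n,2n)\times\Fl(n)\times\Fl(n)$.
\end{thm}

\begin{thm}[Pawlowski]\label{thm:CD}
The orbits of $\GL(n)$ on $G_{\LG}\times\Fl(n)$ and on $G_{\OG}\times\Fl(n)$ are the sets
\begin{align*}
LGX_w&=\{(\graph(f),E_\bullet)\in G_{\LG}\times\Fl(n):(f,E_\bullet,E_\bullet)\text{ has position }w\},\\
OGX_w&=\{(\graph(f),E_\bullet)\in G_{\OG}\times\Fl(n):(f,E_\bullet,E_\bullet)\text{ has position }w\},
\end{align*}
where $w$ runs over the involutions and the fixed-point-free involutions in $S_n$, respectively. The classes of their closures in $\LG(2n)\times\Fl(n)$ and $\OG(2n)\times\Fl(n)$ are represented by $2^{\cyc(w)}\bS^{\mathrm O}_w$ and $\bS^{\mathrm{Sp}}_w$. Here $\cyc(w)$ counts the $2$-cycles of $w$.
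\end{thm}

The proof in \cite{Paw} first treats vexillary $w$. An analysis of essential sets identifies the orbit closure with a Grassmannian degeneracy locus. Its class is computed by the determinantal formula of Kempf and Laksov \cite{KL} or the Pfaffian formulas of Kazarian and Anderson--Fulton \cite{Kaz,AF1}, and divided differences then reach the other $w$. This route also produces Pfaffian formulas for vexillary involutions, which we do not revisit. In the setting of Theorem~\ref{thm:A}, Lam, Lee, and Shimozono \cite{LLS} computed the equivariant classes of graph Schubert varieties, and Anderson and Fulton \cite{AF2} gave a general degeneracy locus formula for back-stable double Schubert polynomials. We know of no second proof of Theorem~\ref{thm:CD}.

Our proof is the same in all three cases, and it needs no description of the points added by taking closures. Start with a matrix of size $m+n+k$, delete the last $k$ rows and columns, and take the Schur complement of the leading $m\times m$ block. This operation extends to an affine bundle $\rho$ from an open subset of a larger Grassmannian onto ours. It pulls the orbit closure for $w$ back to the one for $\one_m\times w\times\one_k$. Now suppose that $n$ exceeds the codimension, and let $g$ be \emph{any} representative of the equivariant class. Pulling back to matrices of size $m+n$ shows that $g$ truncates to the Schubert polynomial of $\one_m\times w$ for every $m$. So $g$ is the back-stable polynomial. Using $k$ in place of $m$ removes the assumption on $n$. The only class formula we quote is the earlier one for orbit closures in flag varieties (Theorem~\ref{thm:flag}), on which \cite{Paw} also relies.

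Several ingredients are borrowed. The map $\rho$ is the familiar linear symplectic reduction, together with its ordinary and orthogonal versions. Singling out a representative by stability goes back at least to Billey and Haiman \cite{BH}. The closest argument we know is Anderson's \cite{And}. He identifies the Schubert classes of an infinite type A flag variety with back-stable polynomials by restricting them to finite flag varieties. Our formula \eqref{eq:chern} is a form of the translation operator of \cite{AF2}. Finally, Lemma~\ref{lem:matrix} is known from \cite{KM,MP,HMP2}, and we include the short proof given in the last two of these papers.

\subsection{Outline}
Section~\ref{sec:prelim} fixes a common notation for the three cases and recalls the polynomials and cohomology rings involved. In \S\ref{sec:orbits} we classify the orbits, construct $\rho$, and prove an equivariant formula (Theorem~\ref{thm:equivariant}) that implies Theorems~\ref{thm:A} and~\ref{thm:CD}.

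\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We refer to the three cases as $\Gr$, $\LG$, and $\OG$, and use the following symbols.
\[
\begin{array}{c|ccc}
Y_n & \Gr(n,2n) & \LG(2n) & \OG(2n)\\ \hline
\cM_n & \text{all matrices} & \text{symmetric} & \text{skew-symmetric}\\
K & \GL(n)\times\GL(n) & \GL(n) & \GL(n)\\
\cF_n & \Fl(n)\times\Fl(n) & \Fl(n) & \Fl(n)\\
W_n & S_n & \text{involutions} & \text{fixed-point-free involutions}\\
\cX_w & GX_w & LGX_w & OGX_w\\
\bPS_w & \bS_w(x;-y) & 2^{\cyc(w)}\bS^{\mathrm O}_w & \bS^{\mathrm{Sp}}_w
\end{array}
\]
Formulas are written for case $\Gr$. \emph{In the other two cases, set $y_i=x_i$, $F_\bullet=E_\bullet$, and $g_2=g_1$. In case $\OG$, the integers $m,n,k$ are always even.}

Let $e_1,\dots,e_n$ be the standard basis of $V$, and put $\VV=V\oplus V^*$. We identify $f$ with its matrix $M_{ij}=f(e_j)(e_i)$ and with its graph, so that $\cM_n$ is an open subset of $Y_n$. An element $(g_1,g_2)\in K$ acts on $\VV$ by $g_2\oplus(g_1^{-1})^*$, hence on $\cM_n$ by $M\mapsto(g_1^{-1})^{t}Mg_2^{-1}$. It sends $(E_\bullet,F_\bullet)$ to $(g_1E_\bullet,g_2F_\bullet)$. Let $T\subseteq B\subseteq K$ be the diagonal and upper triangular subgroups, so that $\cF_n=K/B$.

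Let $\one_n\in W_n$ be the identity in cases $\Gr$ and $\LG$, and $(1,2)(3,4)\cdots(n-1,n)$ in case $\OG$. We write $u\times v$ for the block diagonal sum of two permutations.

\subsection{Schubert polynomials}
The variables $x_i$ and $y_i$ are indexed by the nonzero integers. For a word $a=a_1\cdots a_\ell$ in the positive integers, let $\beta_a(x)=\sum x_{i_1}\cdots x_{i_\ell}$. The sum is over nonzero integers $i_1\le\dots\le i_\ell$ such that $i_j\le a_j$ for all $j$, and $i_j<i_{j+1}$ whenever $a_j<a_{j+1}$. Following \cite{BJS,LLS}, set
\[
\bS_w(x)=\sum_a\beta_a(x),\qquad \bS_w(x;-y)=\sum_{u,v}\bS_{u^{-1}}(y)\,\bS_v(x),
\]
where $a$ runs over the reduced words of $w$, and $uv=w$ with $\ell(u)+\ell(v)=\ell(w)$. The series $\bS^{\mathrm O}_w$ and $\bS^{\mathrm{Sp}}_w$ are the sums of $\beta_a(x)$ over the \emph{involution words} of $w$ in cases $\LG$ and $\OG$. These are the shortest words with
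\[
w=s_{a_\ell}\circ\dots\circ s_{a_1}\circ\one_n\circ s_{a_1}\circ\dots\circ s_{a_\ell}.
\]
Here $s_i=(i,i+1)$, and $\circ$ is the Demazure product, the associative product for which $u\circ s_i$ is the longer of $u$ and $us_i$.

For a power series $g$, let $g^{(m)}$ be the result of setting $x_i=y_i=0$ for all $i<-m$. The ordinary (double or involution) Schubert polynomial is $\PS_w=\bPS_w^{(0)}$. It is homogeneous, and we call its degree $d(w)$.

The reduced or involution words of $w'=\one_m\times w\times\one_k$ arise from those of $w$ by adding $m$ to every letter. Indeed, any letter $a$ of such a word has $s_a\le w'$ in Bruhat order. So either $m<a<m+n$, or we are in case $\OG$ and $s_a$ is a cycle of one of the outer blocks. Letters of the second kind do not affect the Demazure product, so minimality excludes them. It follows that $d(w')=d(w)$ and
\begin{equation}\label{eq:stable}
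\bPS_{w\times\one_k}=\bPS_w,\qquad \bPS_w^{(m)}=\PS_{\one_m\times w},
\end{equation}
where the variables of $\PS_{\one_m\times w}$ are relabeled in order by $-m,\dots,-1,1,\dots,n$.

A polynomial represents a class on $\cF_n$ through $x_i\mapsto c_1((E_i/E_{i-1})^*)$ and $y_i\mapsto c_1((F_i/F_{i-1})^*)$. The next theorem is due to Fulton \cite{Ful} in case $\Gr$. In the other cases it is due to Brion \cite{Bri} and Wyser--Yong \cite{WY}; see \cite{Wys} for the rank conditions and \cite{HMP1} for the formulation by involution words.

\begin{thm}\label{thm:flag}
Fix an invertible $f\in\cM_n$. For $w\in W_n$, let $X_w\subseteq\cF_n$ be the set of $(E_\bullet,F_\bullet)$ such that $(f,E_\bullet,F_\bullet)$ has position $w$. Then $\overline{X}_w$ has pure codimension $d(w)$, and $\PS_w$ represents its class in $H^*(\cF_n)$.
\end{thm}

\subsection{Cohomology}\label{subsec:cohom}
Cohomology has integer coefficients unless we say otherwise. Write
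\[
C=\prod_{i<0}\frac{1+x_i}{1-y_i}=1+C_1+C_2+\cdots,\qquad \deg C_d=d.
\]
Let $R$ be the ring generated by the $C_d$ in cases $\Gr$ and $\LG$, and by the $C_d/2$ in case $\OG$. Thus $R$ is the ring of supersymmetric functions, of Schur $Q$-functions, or of Schur $P$-functions. Let $\cG$ be the tautological subbundle on $Y_n$. Sending $C$ to $1/c(\cG)$ defines a surjection $R\to H^*(Y_n)$ \cite{Bor,Pra}. Together with the Chern classes on $\cF_n$, this gives a homomorphism
\begin{equation}\label{eq:represent}
R_n:=R[x_1,\dots,x_n,y_1,\dots,y_n]\longrightarrow H^*(Y_n\times\cF_n).
\end{equation}
A series \emph{represents} a class if it lies in $R_n$ and maps to that class. These are the conventions of \cite{Paw}.

We use the basic properties of equivariant cohomology \cite{AF3}. Identify $H_T^*(\mathrm{pt})$ with $\ZZ[x_1,\dots,x_n,y_1,\dots,y_n]$ by $x_i=c_1(\CC e_i^*)$ and $y_i=-c_1(\CC e_i)$. Since $Y_n$ is paved by $T$-stable cells, $H_T^*(Y_n)$ is a free module over this ring, and its quotient by the variables is $H^*(Y_n)$.

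\begin{lem}\label{lem:theta}
There is a graded surjection of $H_T^*(\mathrm{pt})$-algebras $\theta_n:R_n\to H_T^*(Y_n)$ with $\theta_n(C)=c(V)/c(\cG)$.
\end{lem}

\begin{proof}
In case $\Gr$ the $C_d$ are algebraically independent. In the other cases, all relations among them follow over $\mathbb{Q}$ from $(\sum C_d)(\sum(-1)^dC_d)=1$ \cite[III.8]{Mac}. The class $c(V)/c(\cG)$ satisfies this relation because $\VV/\cG\cong\cG^*$. In case $\OG$, its terms of positive degree are divisible by $2$. This is because any two maximal isotropic subbundles of a bundle with a nondegenerate quadratic form have the same Chern classes modulo $2$ \cite[Theorem 1]{EG}. As $H_T^*(Y_n)$ is torsion-free, $\theta_n$ is well defined. Modulo the variables it is the surjection $R\to H^*(Y_n)$, so it is surjective by induction on degree.
\end{proof}

\section{$K$-orbits on $Y_n\times\cF_n$}\label{sec:orbits}

\subsection{Description of orbits}
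For $w\in W_n$, let
\[
O_w=\{M\in\cM_n:\rk M_{[i][j]}=\rk w_{[i][j]}\text{ for all }i,j\},
\]
and let $Z_w$ be the closure of $O_w$ in $Y_n$. The first part of the next proposition is classical; see \cite{RS,BC,Che}.

\begin{prop}\label{prop:orbits}\hfill
\begin{enumerate}[(a)]
\item The $O_w$ are the $B$-orbits on the invertible matrices in $\cM_n$. In particular, they are irreducible.
\item The isomorphism $K\times_BY_n\to Y_n\times\cF_n$, $[g,U]\mapsto(gU,gB)$, carries $K\times_BO_w$ to $\cX_w$. The orbits in Theorems~\ref{thm:A} and~\ref{thm:CD} are as stated.
\item $O_w$ has codimension $d(w)$. The polynomial $h_w=[Z_w]|_{\cM_n}\in H_T^*(\cM_n)=H_T^*(\mathrm{pt})$ represents $[\overline{X}_w]\in H^*(\cF_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The $O_w$ are disjoint and $B$-stable. Each contains the matrix $w$, with the entries below the diagonal negated in case $\OG$. So it suffices to move any invertible $M$ to one of these matrices by $B$. In case $\Gr$ this is the Bruhat decomposition.

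In the other cases, view $M$ as a bilinear form and let $j$ be least with $M_{1j}\ne0$. Add multiples of $e_j$ to later basis vectors, so that $e_1$ pairs nontrivially only with $e_j$. If $j>1$, add multiples of $e_1$ to later basis vectors, including $e_j$, so that $e_j$ pairs nontrivially only with $e_1$. Rescale so that $M_{1j}=1$. The span of $e_1$ and $e_j$ now splits off, and we induct.

(b) The set $\cX_w$ is $K$-stable, and its fiber over the standard flags is $O_w$. So it corresponds to $K\times_BO_w$, and by (a) these are the $K$-orbits with $f$ invertible. In case $\Gr$, the group $K\subseteq\GL(\VV)$ is the product of $\mathrm{S}(\GL(n)\times\GL(n))$ and the scalars. The scalars act trivially on $Y_n\times\cF_n$, so the two groups have the same orbits.

(c) Let $f$ be as in Theorem~\ref{thm:flag}. The map $K\to\cM_n$, $g\mapsto g^{-1}\cdot f$, is smooth, being the orbit map onto the open orbit of invertible matrices. It is $B$-equivariant when $b$ acts on $K$ by $g\mapsto gb^{-1}$. The preimage of $O_w$ is the preimage of $X_w\subseteq K/B$. Hence the two sets have the same codimension, and the pullback $H_B^*(\cM_n)\to H_B^*(K)=H^*(\cF_n)$ sends $h_w$ to $[\overline X_w]$. This pullback sends $x_i$ and $y_i$ to the Chern classes of the same name.
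\end{proof}

\subsection{Schur complements}
Fix $m,k\ge0$, and label the coordinates of $\CC^{m+n+k}$ by $-m,\dots,-1,1,\dots,n+k$. Write this space as $V'=V_-\oplus V\oplus V_+$, with summands of dimensions $m$, $n$, and $k$. Primes will denote objects attached to $V'$, such as $Y'=Y_{m+n+k}$, and we put $w'=\one_m\times w\times\one_k$. We have
\[
\VV'=L\oplus\VV\oplus L^\vee,\qquad\text{where } L=V_-\oplus V_+^*\text{ and }L^\vee=V_-^*\oplus V_+.
\]
Define a $T'$-stable open set
\[
\Omega=\{U\in Y':U\cap L=0\text{ and $U$ projects onto }L^\vee\}.
\]
For $U\in\Omega$, let $\rho(U)\subseteq\VV$ be the projection of $U\cap(L\oplus\VV)$. The two conditions defining $\Omega$ give an exact sequence
\begin{equation}\label{eq:exact}
0\to\rho(U)\to U\to L^\vee\to0,
\end{equation}
so $\dim\rho(U)=n$. In cases $\LG$ and $\OG$, the subspace $\rho(U)$ is isotropic, because $L\oplus\VV=L^\perp$. We let $T'$ act on $Y_n$ through its quotient $T$.

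\begin{lem}\label{lem:rho}\hfill
\begin{enumerate}[(a)]
\item $\rho:\Omega\to Y_n$ is a $T'$-equivariant, locally trivial bundle of affine spaces, and $\rho^*:H_T^*(Y_n)\to H_{T'}^*(\Omega)$ is injective.
\item $\rho^*[Z_w]=[Z_{w'}]|_\Omega$.
\item In $H_{T'}^*(\Omega)$,
\begin{equation}\label{eq:chern}
\rho^*\frac{c(V)}{c(\cG)}=\frac{c(V')}{c(\cG')}\prod_{i=-m}^{-1}\frac{1+x_i}{1-y_i}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $\VV=A\oplus A^\vee$ as a sum of two $n$-planes, both isotropic in cases $\LG$ and $\OG$. A point $U\in Y'$ is complementary to $L\oplus A^\vee$ if and only if $U\in\Omega$ and $\rho(U)$ is complementary to $A^\vee$. Such $U$ are the graphs of linear maps
\[
L^\vee\oplus A\longrightarrow L\oplus A^\vee,
\]
which are arbitrary, symmetric, or skew-symmetric according to the case. On this chart, $\rho$ extracts the block $A\to A^\vee$. Thus $\rho$ is locally a linear projection.

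In case $\OG$ we must also check the components. A maximal isotropic subspace lies in the component of $V$ exactly when it meets $V$ in even codimension. Since $m$ is even, $L^\vee\oplus A\in Y'$ if and only if $A\in Y_n$. The chart above is connected and contains $L^\vee\oplus A$. Taking $A=\rho(U)$ shows that $\rho$ lands in $Y_n$.

The map $A\mapsto L^\vee\oplus A$ is an equivariant section of $\rho$, and $H_{T'}^*(Y_n)$ is a polynomial ring over $H_T^*(Y_n)$. So $\rho^*$ is injective.

(b) Let $M\in O_{w'}$, and divide it into blocks indexed by $-,0,+$. Then $M_{--}$ is invertible, so $M\in\Omega$. Solving $M_{--}v_-+M_{-0}v_0=0$ for $v_-$ shows that
\[
\rho(M)=M_{00}-M_{0-}M_{--}^{-1}M_{-0}.
\]
Block elimination gives $\rk\rho(M)_{[i][j]}=\rk M_{[m+i][m+j]}-m=\rk w_{[i][j]}$ for $1\le i,j\le n$. Hence $O_{w'}\subseteq\rho^{-1}(Z_w)$. By (a), $\rho^{-1}(Z_w)$ is reduced and irreducible of codimension $d(w)$. This is also the codimension $d(w')$ of $O_{w'}$. Therefore $\rho^{-1}(Z_w)=Z_{w'}\cap\Omega$.

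(c) By \eqref{eq:exact} we have $c(\cG')=\rho^*c(\cG)\,c(V_-^*)\,c(V_+)$, while $c(V')=c(V_-)\,c(V)\,c(V_+)$. The product in \eqref{eq:chern} is $c(V_-^*)/c(V_-)$.
\end{proof}

\subsection{Cohomological formulas}

\begin{lem}\label{lem:matrix}
For $w\in W_n$, the restriction $h_w$ of $[Z_w]$ to $\cM_n$ is $\PS_w$.
\end{lem}

\begin{proof}
Take $m=0$. Then $\cM'\subseteq\Omega$, and $\rho$ sends a matrix to its upper-left $n\times n$ corner. So $h_{w\times\one_k}=h_w$ by Lemma~\ref{lem:rho}(b). By Proposition~\ref{prop:orbits}(c), Theorem~\ref{thm:flag}, and \eqref{eq:stable}, the polynomial $h_w-\PS_w$ vanishes in $H^*(\cF_{n+k})$ for every $k$. The monomials $\prod x_i^{a_i}$ with $a_i\le N-i$ form a basis of $H^*(\Fl(N))$, so taking $k$ large gives $h_w=\PS_w$.
\end{proof}

\begin{thm}\label{thm:equivariant}
For $w\in W_n$, the series $\bPS_w$ lies in $R_n$, and $\theta_n(\bPS_w)=[Z_w]$ in $H_T^*(Y_n)$.
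\end{thm}

\begin{proof}
Put $d=d(w)$. Polynomial rings and $H_T^*(Y_n)$ are torsion-free, so we may check equalities in them with rational coefficients.

\emph{Suppose first that $n>d$.} By Lemma~\ref{lem:theta}, there is some $g\in R_n$, homogeneous of degree $d$, with $\theta_n(g)=[Z_w]$. Take $k=0$ and any $m$, and restrict $\rho^*\theta_n(g)=\rho^*[Z_w]$ to $\Omega\cap\cM'$. On $\cM'$ we have $\cG'\cong V'$, so by \eqref{eq:chern} the left side becomes $g^{(m)}$. By Lemmas~\ref{lem:rho}(b) and~\ref{lem:matrix}, the right side becomes $\PS_{\one_m\times w}$. Thus
\begin{equation}\label{eq:truncation}
g^{(m)}=\PS_{\one_m\times w}\qquad\text{in }H_{T'}^{2d}(\Omega\cap\cM';\mathbb{Q}).
\end{equation}

A matrix $M\in\cM'$ lies outside $\Omega$ exactly when its first $m$ columns or its first $m$ rows are linearly dependent. For a fixed nonzero $v\in V_-$, the equation $Mv=0$ imposes at least $m+n-1$ independent linear conditions on $M\in\cM'$, and $[v]$ varies in $\mathbb{P}^{m-1}$. The same count applies to rows. So $\cM'\setminus\Omega$ has codimension at least $n>d$, and restriction from $\cM'$ to $\Omega\cap\cM'$ is injective on $H_{T'}^{2d}$. Hence \eqref{eq:truncation} is an equality of polynomials. By \eqref{eq:stable}, $g^{(m)}=\bPS_w^{(m)}$ for all $m$, and so $g=\bPS_w$.

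\emph{Now let $n$ be arbitrary.} Take $m=0$, and choose $k$ with $n+k>d$. Apply the first case to $w\times\one_k$. By \eqref{eq:stable}, it shows that $\bPS_w\in R_{n+k}$ and $\theta_{n+k}(\bPS_w)=[Z_{w\times\one_k}]$. No variable of index greater than $n$ occurs in $\bPS_w$, so $\bPS_w\in R_n$. Parts (c) and (b) of Lemma~\ref{lem:rho} give
\[
\rho^*\theta_n(\bPS_w)=\theta_{n+k}(\bPS_w)|_\Omega=[Z_{w\times\one_k}]|_\Omega=\rho^*[Z_w],
\]
and $\rho^*$ is injective.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:CD}]
The orbits were found in Proposition~\ref{prop:orbits}(b). Consider the natural map
\[
H_T^*(Y_n)=H_B^*(Y_n)=H_K^*(K\times_BY_n)\longrightarrow H^*(K\times_BY_n)=H^*(Y_n\times\cF_n).
\]
It sends $[Z_w]$ to $[K\times_BZ_w]=[\overline{\cX}_w]$, and it sends the Chern classes of a $B$-equivariant bundle to those of the associated bundle. The bundle associated to $\cG$ is $\cG$. The one associated to $V$ is trivial, since $V$ is a representation of $K$. The characters of $B$ with classes $x_i$ and $y_i$ give $(E_i/E_{i-1})^*$ and $(F_i/F_{i-1})^*$. So the composite of $\theta_n$ with this map is \eqref{eq:represent}. By Theorem~\ref{thm:equivariant}, $\bPS_w$ represents $[\overline{\cX}_w]$.
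\end{proof}

\begin{ex}
In case $\LG$, take $n=2$ and $w=(1,2)$. Then $\bPS_w=2\sum_{i\le1}x_i=C_1+2x_1$. The variety $Z_w$ is the closure of $\{M_{11}=0\}$. It is the divisor on which the map $\cG\to\VV/\langle e_1,e_2^*\rangle$ degenerates, so its class is $x_1-x_2-c_1(\cG)$. This agrees with $\theta_2(C_1+2x_1)=(-x_1-x_2-c_1(\cG))+2x_1$.
\end{ex}

\begin{rem}
That $\bPS_w$ lies in $R_n$ is a conclusion of the proof rather than an input. Setting the variables of positive index to zero in Theorem~\ref{thm:equivariant} gives the class of $Z_w$ in $H^*(Y_n)$. This recovers the formulas for graph Schubert varieties by Stanley symmetric functions \cite{KLS}, and their analogues for involutions \cite{Paw}.
\end{rem}

\end{document}
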